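\documentclass[oneside,12pt]{amsart}
\usepackage[scale={.82,.85}]{geometry}
\usepackage{amsmath,amssymb,bm,algorithm,algorithmic}
\newtheorem{teo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{propo}{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\bo}[1]{\mathbf{#1}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\title[Linear-time simulation of conditioned MBGW forests]{Linear-Time Simulation of Size-Constrained Multitype Bienaym\'e--Galton--Watson Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the exact simulation of a Bienaym\'e--Galton--Watson forest with $d$ types, conditioned on the number of individuals of each type. Let $N$ be its total size, and suppose that each type makes up a positive proportion of it. Angtuncio Hern\'andez gave an algorithm with expected time $o(N^{(d+3)/2})$, assuming independence between the numbers of children of different types, finite variance, and several further conditions.

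We obtain the optimal time $O(N)$ from independence alone. No moment, criticality or regularity assumption is needed. For $d=1$, this extends the linear bound of Devroye (2012) to every offspring distribution. Without independence, we obtain time $O(N)$ when the variance is finite and the sizes lie in the central limit window. Neither of these two conditions can be dropped: if either fails, $N^{d-o(1)}$ operations may be necessary, while $O(N^d\log^2N)$ always suffice.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\emph{Multitype Bienaym\'e--Galton--Watson forests} (MBGW forests) describe populations in which the reproduction law of an individual depends on its type. After conditioning on their size, they include many classical models of random combinatorial trees. With one type, the conditioned trees are well understood for arbitrary offspring distributions, including those for which a few vertices have a macroscopic number of children \cite{Ja}.

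Fast exact simulation is known in less generality. Devroye \cite{De} generates a critical unitype tree with $N$ vertices in expected time $O(N)$ when the variance is finite. His method was extended to enriched trees in \cite{PRS}, and to trees with a given number of leaves in \cite{Ka}. Sportiello \cite{Sp} obtained linear time for irreducible context-free structures, and Bodini and Durand \cite{BD} recently did so for all context-free specifications. These are multitype trees with bounded offspring, conditioned on a single size parameter.

Forests with $r_i$ roots and $n_i$ individuals of type $i$, for every $i\in[d]=\{1,\dots,d\}$, are called CMBGW$(\bo n,\bo r)$ forests. Their simulation was studied by Angtuncio Hern\'andez \cite{AH}. His algorithm is exact for irreducible, non-degenerate, (sub)critical forests in which the numbers of children of different types are independent (Hypothesis \textbf{H1}). Its expected time is bounded by $o(N^{(d+3)/2})$ when, in addition, the variance is finite, each $n_i$ is of order $N=\sum_in_i$, and the conditional expectations of the numbers of edges between types have a prescribed form (Hypothesis \textbf{H2}) \cite[Theorems 2 and 3]{AH}. The proof uses a local limit theorem \cite[Lemma 1]{AH}, which also requires $\bo n$ to lie in a window of width $O(\sqrt N)$.

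In this paper we lower the bound to $O(N)$, and keep only \textbf{H1} and $n_i=\Theta(N)$. As far as we know, this is new even for $d=1$, where both assumptions are void. We then show how far \textbf{H1} can be removed.

The main difficulty is to generate independent integer variables conditioned on their sum. For a general law the conditioning event has no usable asymptotics, and its probability may be governed by the arithmetic of a few large values. The fast Fourier transform (FFT) avoids this problem, but it loses logarithmic factors. We remove them as follows:
\begin{enumerate}
\item move the few large values to reserved positions, according to their order of magnitude;
\item impose random congruences on certain partial sums, so that the tables to be convolved shrink geometrically;
\item show that the small values make all choices of congruences equally likely, up to a constant factor;
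\item remove the remaining bias by rejection;
\item build the forest with a Pr\"ufer-type code, which replaces the multidimensional Vervaat transform of \cite{AH}.
\end{enumerate}

Several ingredients have antecedents. Sampling from convolution tables is the recursive method \cite{FZV}. Step (1) is in the spirit of Bringmann's subset sum algorithm \cite{Br}. Random congruences appear in knapsack algorithms \cite{HJ}, and the computation in Step (2) is a form of multistage decimation \cite{CR}. Step (4) uses a Bernoulli factory \cite{NP,Hu}. Step (5) combines Pr\"ufer's code with the last-exit argument of the BEST theorem \cite{AB}; the enumeration it yields is known \cite{BM,CL}. In the finite variance case we postpone some binomial choices until after the rejection step, as in \cite{AD,Sp}.

\textit{Organization of the paper:} The results are stated in Section \ref{secMain}. Section \ref{secDeg} treats forests with given offspring vectors, and Section \ref{secSums} treats conditioned sums. The upper bounds for forests are proved in Section \ref{secSim}, and the lower bounds in Section \ref{secLow}. The Appendix contains two auxiliary lemmas.

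\section{Main results}\label{secMain}

\subsection{Coding multitype forests}

We work with plane forests in which the roots, and the children of each vertex, are ordered by type. Fix distributions $\bm\mu=(\mu_1,\dots,\mu_d)$ on $\z_+^d$. The \emph{weight} of a finite forest is the product over its vertices $v$ of $\mu_{i(v)}(\bo x_v)$. Here $i(v)$ is the type of $v$, and the \emph{offspring vector} $\bo x_v=(x_{v,1},\dots,x_{v,d})$ counts its children of each type.

Let $\bo n\in\{1,2,\dots\}^d$ and $\bo r\in\z_+^d$. We call $(\bo n,\bo r)$ \emph{admissible} if some forest with $r_i$ roots and $n_i$ vertices of type $i$, for all $i$, has positive weight. The CMBGW$(\bo n,\bo r)$ forest is chosen among those forests with probability proportional to its weight.

Take disjoint sets $V_i$ with $|V_i|=n_i$, and let $V$ be their union. A \emph{bridge} is a family $\bo x=(\bo x_v)_{v\in V}$ in $\z_+^d$ with $\sum_v\bo x_v=\bo n-\bo r$. An \emph{elementary forest} is a map $\e:[d]\to\{0,\dots,d\}$ whose iterates lead every $j$ to $0$. Put
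\[
k_{0,j}=r_j,\qquad k_{i,j}=\sum_{v\in V_i}x_{v,j},\qquad
D(\bo x)=\sum_{\e}\prod_{j=1}^dk_{\e_j,j},\qquad
\bm\mu(\bo x)=\prod_{v\in V}\mu_{i(v)}(\bo x_v).
\]
The quantity $D(\bo x)$ is the determinant that appears in \cite{CL,AH}.

\subsection{Simulation of conditioned forests}

As in \cite{De,AH}, we use the RAM model with exact real numbers. Arithmetic operations, elementary functions, comparisons, memory accesses and uniform variables have unit cost. We take integer parts only of numbers bounded by a power of $N$.

The law $\bm\mu$ is accessed through two queries of unit cost: evaluate $\mu_i(\bo k)$, and draw from $\mu_i$. Under \textbf{H1} below, the marginals can be evaluated as well. An \emph{algorithm} is a finite program with integer constants. The program and the constants implied by $O(\cdot)$ may depend on $d$, on $\bm\mu$ and on the parameters $\eps,\Delta$ below, but not on $(\bo n,\bo r)$.

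\begin{description}
\item[H1] Each $\mu_i$ is a product measure $\mu_{i,1}\otimes\dots\otimes\mu_{i,d}$.
\end{description}

\begin{teo}[Linear time under independence]\label{teoH1}
Assume \textbf{H1} and fix $\eps>0$. There is an algorithm which, for every admissible $(\bo n,\bo r)$ with $\min_in_i\ge\eps N$, generates a CMBGW$(\bo n,\bo r)$ forest exactly, in expected time $O(N)$.
\end{teo}

The order is optimal, since the output has $N$ vertices.

\begin{coro}[One type]
For every distribution on $\z_+$, the Bienaym\'e--Galton--Watson tree conditioned to have $N$ vertices can be generated exactly in expected time $O(N)$, for all $N$ for which it is defined.
\end{coro}

We next drop \textbf{H1}. Let $\mathbb M=(m_{i,j})$ be the mean matrix, so that $m_{i,j}$ is the mean number of type $j$ children of a type $i$ individual.

\begin{teo}[Linear time under finite variance]\label{teoVar}
Assume that each $\mu_i$ has finite second moments, and fix $\eps,\Delta>0$. There is an algorithm which generates a CMBGW$(\bo n,\bo r)$ forest exactly, in expected time $O(N)$, for every admissible $(\bo n,\bo r)$ with $\min_in_i\ge\eps N$ and
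\begin{equation}\label{eqWindow}
\|\bo n-\bo r-\bo n\mathbb M\|\le\Delta\sqrt N .
\end{equation}
\end{teo}

One might hope for linear time with no assumption at all. This is false, and each of the two conditions that replace \textbf{H1} in Theorem \ref{teoVar} is needed. Write $\bo 1=(1,\dots,1)$, and let $\bo e_j$ be the coordinate vectors.

\begin{teo}[Lower bounds]\label{teoLow}
Let $d\ge2$, and consider the inputs $\bo r=\bo e_1$, $\bo n=(N/d)\bo 1$, with $d\mid N$.
\begin{enumerate}
\item[(a)] There is an irreducible subcritical $\bm\mu$, with all moments finite, for which no exact algorithm has expected time $o(N^d)$.
\item[(b)] There is an irreducible critical $\bm\mu$ with $\bo n\mathbb M=\bo n$, so that \eqref{eqWindow} holds, for which no exact algorithm has expected time $o((N/\log N)^d)$.
\end{enumerate}
\end{teo}

The exponent $d$ is the right one.

\begin{propo}[General bound]\label{propGen}
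For every $\bm\mu$ and every admissible $(\bo n,\bo r)$, a CMBGW$(\bo n,\bo r)$ forest can be generated exactly in expected time $O(N^d\log^2N)$. Under \textbf{H1}, time $O(N\log^2N)$ suffices.
\end{propo}

\begin{remark}
We do not know whether the factor $\log^2N$ can be removed under \textbf{H1} when some $n_i$ is $o(N)$. We make no claim about bit complexity. The constants in Theorem \ref{teoH1} are very large, and they come from a compactness argument; the algorithm of Theorem \ref{teoVar} is much simpler.
\end{remark}

\subsection{Simulation of conditioned sums}

\begin{defi}
Let $\pi$ be a non-negative weight on a finite set, with total mass $Z$. A \emph{linear generator} for $\pi$ first computes, in time $O(N)$, a number $A$ with $Z\le A\le320Z$. If $A>0$, each subsequent call takes expected time $O(N)$, returns each $x$ with probability exactly $\pi(x)/A$, and otherwise fails.
\end{defi}

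\begin{teo}[Conditioned sums]\label{teoSum}
Fix distributions $\nu_1,\dots,\nu_d$ on $\z_+$ and $\eps>0$. Let $g(k)=1$ or $g(k)=k$. Uniformly over $\bo n$ with $\min_in_i\ge\eps N$, over $0\le m\le N$ and over $v_0\in V$, there is a linear generator for
\[
\pi(x)=g(x_{v_0})\prod_{v\in V}\nu_{i(v)}(x_v)\qquad\text{on}\qquad \Omega=\Big\{x\in\z_+^V:\sum_vx_v=m\Big\}.
\]
\end{teo}

\section{Multitype random forests with a given degree sequence}\label{secDeg}

A \emph{labeled forest} is one whose type $i$ vertices are labeled bijectively by $V_i$, for every $i$.

\begin{lemma}\label{lemCode}
Let $\bo x$ be a bridge. There are $D(\bo x)\prod_j(n_j-1)!$ labeled forests with offspring vectors $\bo x$. If $D(\bo x)>0$, a uniform one can be generated in time $O(N)$.
\end{lemma}

\begin{proof}
Give each vertex $v$ an ordered set of $x_{v,j}$ \emph{slots} of type $j$, and add $r_j$ ordered root slots of type $j$. There are $n_j$ slots of type $j$ in total. A labeled forest is an assignment of the vertices to distinct slots of their own type that creates no cycle.

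A \emph{code} consists of an ordered list of all the slots of type $j$, for each $j$. Let $\e_j$ be the type of the owner of the last slot in list $j$, with $\e_j=0$ for a root slot. Call the code \emph{good} if $\e$ is an elementary forest. There are $D(\bo x)\prod_j(n_j-1)!$ good codes.

To decode, start with a queue containing the leaves, in label order. Repeatedly remove the first vertex of the queue, and put it in the first unused slot of the list of its type. If this fills the last empty slot of some vertex, append that vertex to the queue. Every vertex is placed after its children, so no cycle is created.

Suppose that the queue becomes empty while the set $W$ of unplaced vertices is non-empty. Each vertex of $W$ owns an unused slot, and there are exactly $|W|$ unused slots. Hence every unused slot is owned by a vertex of $W$. If type $j$ occurs in $W$, the last slot of list $j$ is unused, so type $\e_j$ also occurs in $W$. Then $\e$ has a cycle. Thus every good code decodes to a forest.

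Conversely, given a forest, run the same queue and append the slot of each removed vertex to the list of its type. Let $t_j$ be the time at which the last vertex of type $j$ is removed. Its parent, if any, is removed later, so $t_{\e_j}>t_j$ whenever $\e_j\ne0$. The code is therefore good, and the two procedures are inverse to each other.

To draw a uniform good code, choose $\e$ with probability proportional to $\prod_jk_{\e_j,j}$. Then choose each last slot uniformly among the $k_{\e_j,j}$ possibilities, and shuffle the other slots. This and the decoding take time $O(N)$.
\end{proof}

Every forest has $\prod_jn_j!$ labelings. So, to obtain a CMBGW$(\bo n,\bo r)$ forest, it suffices to generate a bridge with probability proportional to
\begin{equation}\label{eqTarget}
\bm\mu(\bo x)D(\bo x),
\end{equation}
apply Lemma \ref{lemCode}, and erase the labels.

\section{Independent variables conditioned on their sum}\label{secSums}

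In this section we prove Theorem \ref{teoSum}. We write $\lambda=\log N$. Hoeffding's inequality \cite{Ho} is used both with and without replacement.

\subsection{Reductions}\label{subRed}

Subtract $\min\supp\nu_i$ from the entries indexed by $V_i$. If all the supports are finite, we may instead subtract these entries from $\max\supp\nu_i$, and we choose the option that gives the smaller target. Then divide by the greatest common divisor of all the supports. We discard the trivial cases: all the laws are degenerate, the new target is not in $\z_+$, or $g$ vanishes on the support of $\nu_{i(v_0)}$. After renumbering, we may assume the following.
\begin{itemize}
\item We have $\nu_i(0)>0$ for all $i$, and $\nu_1(a)>0$ for a fixed $a\ge1$. The union of the supports has greatest common divisor $1$.
\item We have $m\le N$ and $m\le\frac12\sum_in_i\sup\supp\nu_i$.
\item The function $g$ is affine. The weight $\nu_0=g\nu_{i(v_0)}$ is non-negative, and is positive at a fixed point $k_0$.
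\end{itemize}
At most two normalized families arise, so constants remain uniform. We remove $v_0$ from its set $V_i$ and keep the notation $V_i,n_i$ for what is left. Thus $n_i\ge\eps N/2$ for large $N$.

The next two lemmas are proved in the Appendix.

\begin{lemma}[Halving]\label{lemHalf}
Let $1\le t\le N$ and $T\le N$, and let $w$ be a weight on $\{0,\dots,T\}$. After $O((T+1)\lambda^4)$ operations, the convolution power $w^{*t}$ is known on $\{0,\dots,T\}$. Then, for any $y\le T$ with $w^{*t}(y)>0$, we can draw $t$ entries with product weight $w$, conditioned on having sum $y$, in time $O(t+y)$.
\end{lemma}

\begin{lemma}[Small values are abundant]\label{lemRich}
There are $M,\gamma>0$ with the following property. Call $x\in\Omega$ \emph{rich} if some $V_i$ contains at least $\gamma N$ entries equal to $0$ and at least $\gamma m$ entries in $[1,M]$. If $N$ is large and $m\ge\sqrt N$, the sequences that are not rich have total weight at most $e^{-\gamma m}Z$.
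\end{lemma}

If $N$ is bounded or $m\le N/\lambda^4$, apply Lemma \ref{lemHalf} to each $V_i$ with $T=m$, and convolve the $d$ resulting tables with $\nu_0$. This gives $A=Z$ and an exact sample in time $O(N)$. From now on, $N$ is large and
\[
N/\lambda^4<m\le N .
\]

\subsection{Placing the large entries}

Fix a prime $p>\max(M,16)$ and a large integer $b$, to be chosen below. Put
\[
R=\lceil\lambda^5\rceil,\quad J=\lceil11\log_2\lambda\rceil,\quad L=m2^{-J},\quad T=\lceil3m/R\rceil,\quad q_s=8^{s+1},\quad b_\ell=\lceil b\,p^{3\ell}N/m\rceil .
\]
Partition the indices, independently of $x$, as follows.
\begin{itemize}
\item For each $s\in[J]$, each $V_i$ contains $q_s$ indices called \emph{sites of rank $s$}.
\item Each $V_i$ contains $R$ \emph{blocks} of $\lfloor n_i/(R+1)\rfloor$ indices. Blocks have rank $J$.
\item A \emph{core} is a site, a block, or the index $v_0$, which has rank $1$. For each core $K$ of rank $s$ and each $\ell\in\{s,\dots,J\}$ there is a \emph{buffer} $B_{K,\ell}$, consisting of $b_\ell$ indices from every $V_i$.
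\item The remaining indices of $V_i$ form its \emph{reservoir}.
\end{itemize}
There are $O(8^\ell)$ cores of rank at most $\ell$. Sites and buffers use $\lambda^{O(1)}$ indices in total. The \emph{urn} $U_i$ is the union of the reservoir of $V_i$ and the buffer indices in $V_i$. Thus $|U_i|\sim n_i/R$.

An entry of $V_i$ is \emph{large} if it exceeds $L$, and \emph{small} otherwise. A large entry lies in one of the intervals $I_s=(m2^{-s},m2^{1-s}]$, $s\in[J]$. Let $z_{i,s}$ count the entries of $V_i$ in $I_s$, and let $z_i=\sum_sz_{i,s}$. Since the entries sum to $m$, we have $\sum_iz_{i,s}<2^s$.

Define a new product weight $\tilde\pi$ on $\Omega$. The index $v_0$ keeps the weight $\nu_0$. A site of rank $s$ in $V_i$ has weight
\[
\nu_i(k)\Big(\bo 1\{k\le L\}+\frac{n_i}{q_s}\bo 1\{k\in I_s\}\Big).
\]
Every other index of $V_i$ has weight $\nu_i(k)\bo 1\{k\le L\}$.

An \emph{orbit} $\cO\subset\Omega$ is an equivalence class under permutations within each $V_i$. The weight $\pi$ is constant on $\cO$. The weight $\tilde\pi$ is constant on the part of $\cO$ where every large entry occupies a site of the matching rank, and it vanishes elsewhere. Counting that part, and writing $(n)_k$ for the falling factorial, we get
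\begin{equation}\label{eqRho}
\tilde\pi(\cO)=\rho(\cO)\pi(\cO),\qquad
\rho(\cO)=\prod_i\frac{n_i^{z_i}}{(n_i)_{z_i}}\prod_{i,s}\frac{(q_s)_{z_{i,s}}}{q_s^{z_{i,s}}}\in[1/2,2].
\end{equation}
Indeed, the first product is $1+o(1)$. The second is at most $1$ and at least $1-\sum_s4^s/(2q_s)\ge15/16$.

Let $\p_\cO$ be the uniform law on that part of $\cO$. It can be simulated in time $O(N)$: send the large entries to uniform distinct sites of the matching ranks, and shuffle the small entries over the remaining indices of each $V_i$.

Let $\cG$ be the event that every block and every reservoir has sum at most $T$, and that every buffer $B_{K,\ell}$ has sum at most $b_\ell^2$. Put $\phi(\cO)=\p_\cO(\cG)$.

\begin{lemma}\label{lemCaps}
Let $\mathcal E_1$ be the event that every block and every urn has sum at most $T$. Uniformly in $\cO$, we have $\p_\cO(\mathcal E_1)=1-o(1)$. If $b$ is large, then $\phi(\cO)\ge3/4$ for every $\cO$.
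\end{lemma}

\begin{proof}
The entries in a block or urn of $V_i$ are a sample without replacement from $(1-o(1))n_i$ small entries. These have sum at most $m$ and sum of squares at most $mL$. So the sum of the sample has mean at most $2m/R$ and variance at most $2mL/R$. By Chebyshev's inequality and a union bound, $\mathcal E_1$ fails with probability $O(R^22^{-J})=o(1)$.

The sum of $B_{K,\ell}$ has mean $O(b_\ell)$, so it exceeds $b_\ell^2$ with probability $O(1/b_\ell)$. Summing over the buffers gives $O(\sum_\ell8^\ell/(bp^{3\ell}))=O(1/b)$. The last two implied constants depend only on $d$ and $\eps$.
\end{proof}

\subsection{Random congruences}

For a core $K$ of rank $s$ and $s\le\ell\le J$, let $Y_{K,\ell}$ be the sum of the entries in $K\cup B_{K,s}\cup\dots\cup B_{K,\ell}$. Define
\[
\sigma(x)=(Y_{K,\ell}\bmod p^\ell)_{K,\ell}\in\cU:=\prod_{(K,\ell)}\z/p^\ell\z,\qquad Z_u=\tilde\pi(\cG\cap\{\sigma=u\}).
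\]
Note that $\log|\cU|=\lambda^{O(1)}$. The next lemma is Step (3) of the Introduction.

\begin{lemma}\label{lemFlat}
If $b$ is large enough, then for all large $N$ and every $u\in\cU$,
\[
Z/5\le|\cU|\,Z_u\le4Z .
\]
\end{lemma}

\begin{proof}
Fix a rich orbit $\cO$, and let $V_i$ witness its richness. Under $\p_\cO$, reveal the entries outside the urns. This determines the sum of every core and the multiset of entries in every urn. Within each urn, the order is still uniform.

Let $\mathcal E_2$ be the event that in $U_i$ the proportion of zeros is at least $\gamma/2$, and the proportion of entries in $[1,M]$ is at least $\gamma m/(2N)$. These entries are small, because $L\ge M$. Hoeffding's inequality gives
\[
\p_\cO(\mathcal E_2^c)\le2\exp\big(-|U_i|(\gamma m/N)^2/2\big)\le e^{-\sqrt N}.
\]
Both $\mathcal E_1$ and $\mathcal E_2$ are determined by what has been revealed.

Now reveal the buffers one at a time, in increasing order of $\ell$. When $B_{K,\ell}$ is reached, the condition $Y_{K,\ell}\equiv u_{K,\ell}$ prescribes the residue of its sum modulo $p^\ell$. Only $\lambda^{O(1)}$ entries are ever drawn. So, on $\mathcal E_2$, the two proportions in what remains of $U_i$ stay above $\gamma/4$ and $\gamma m/(4N)$.

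Let $X,X'$ be independent uniform draws from what remains of $U_i$, and let $t\not\equiv0\pmod{p^\ell}$. For $1\le k\le M<p$, the number $tk/p^\ell$ is at distance at least $p^{-\ell}$ from $\z$. Hence $1-\cos(2\pi tk/p^\ell)\ge8p^{-2\ell}$, and
\[
1-\big|\E \exp(2\pi\sqrt{-1}\,tX/p^\ell)\big|^2=\E\Big[1-\cos\frac{2\pi t(X-X')}{p^\ell}\Big]\ge\gamma^2\frac mN\,p^{-2\ell}.
\]
Suppose that the buffer were filled with replacement. Every non-trivial Fourier coefficient of its sum modulo $p^\ell$ would then have modulus at most $\exp(-\gamma^2bp^\ell/2)$. Sampling without replacement changes the law of the buffer by at most $N^{-1/2}$ in total variation. By Fourier inversion, on $\mathcal E_2$ and given the past, the prescribed residue has probability within $\exp(-\gamma^2bp^\ell/2)+N^{-1/2}$ of $p^{-\ell}$.

On $\mathcal E_1$, the mean of the remaining entries of each urn is bounded in terms of $\eps$. So, given the past, the sum of the buffer exceeds $b_\ell^2$ with probability at most $C/b_\ell$, where $C=C(d,\eps)$. Put
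\[
\delta_\ell=p^\ell\big(e^{-\gamma^2bp^\ell/2}+N^{-1/2}+C/(bp^{3\ell})\big).
\]
There are $O(8^\ell)$ buffers with index $\ell$. Hence $\sum_{(K,\ell)}\delta_\ell\le1/4$ if first $b$ and then $N$ are large.

Multiply the successive conditional probabilities. On $\mathcal E_2$, the event $\{\sigma=u\}$ has conditional probability at most $e^{1/4}/|\cU|$. On $\mathcal E_1\cap\mathcal E_2$, the event $\cG\cap\{\sigma=u\}$ has conditional probability at least $3/(4|\cU|)$. Since $|\cU|e^{-\sqrt N}\to0$, every rich orbit satisfies
\[
\tfrac12\le|\cU|\,\p_\cO(\cG\cap\{\sigma=u\})\le\tfrac32 .
\]
Finally, $Z_u=\sum_\cO\rho(\cO)\pi(\cO)\p_\cO(\cG\cap\{\sigma=u\})$. By \eqref{eqRho} and Lemma \ref{lemRich},
\[
\tfrac14(1-e^{-\gamma m})Z\le|\cU|Z_u\le3Z+2|\cU|e^{-\gamma m}Z ,
\]
and $|\cU|e^{-\gamma m}\to0$.
\end{proof}

\subsection{Computing with the congruences}

\begin{lemma}\label{lemCost}
Given $u\in\cU$, we can compute $Z_u$ in time $O(N)$. If $Z_u>0$, we can also draw from $\tilde\pi$ conditioned on $\cG\cap\{\sigma=u\}$ in time $O(N)$.
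\end{lemma}

\begin{proof}
For a core $K$ of rank $s$, let $F_{K,s-1}(y)$ be the total $\tilde\pi$-weight of its fillings with sum $y\le m$. For a block, keep only $y\le T$. The tables for blocks, and the analogous tables for reservoirs, come from at most $2d$ applications of Lemma \ref{lemHalf}. They cost $O(T\lambda^4)=o(N)$. The table of a site of rank $s$ is supported in $[0,m2^{1-s}]$.

Let $H_\ell(y)$, for $y\le b_\ell^2$, be the total weight of the fillings of a buffer $B_{K,\ell}$ with sum $y$. These tables cost $\lambda^{O(1)}$. Define
\[
F_{K,\ell}(y)=(F_{K,\ell-1}*H_\ell)(y)\,\bo 1\{y\equiv u_{K,\ell}\ (\mathrm{mod}\ p^\ell)\},\qquad s\le\ell\le J ,
\]
and store $F_{K,\ell}$ only on its residue class. Put $\kappa_\ell=\ell+\log(N/m)$, so that $\log b_\ell=O(\kappa_\ell)$. To convolve a table of length $y$ with one of length at most $b_\ell^2+1$, cut the first into pieces of length $b_\ell^2+1$ and use the FFT. This costs $O((y+b_\ell^2)\kappa_\ell)$. In the next two paragraphs we omit terms whose total is $\lambda^{O(1)}$.

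\emph{The step $\ell=s$.} The convolution $F_{K,s-1}*H_s$ is the same for all sites of rank $s$ in a given $V_i$, so we compute it only once. The same holds for the blocks of a given $V_i$. Including $v_0$, the cost is $O(\sum_sm2^{-s}\kappa_s+T\kappa_J)$. Extracting the residue class of a given core costs $O(mp^{-s})$.

\emph{The steps $\ell>s$.} The table $F_{K,\ell-1}$ lives on one class modulo $p^{\ell-1}$, and we need the result on one such class. So only one class of $H_\ell$ modulo $p^{\ell-1}$ contributes. The step is therefore a convolution of a table of length $O(mp^{1-\ell})$ with one of length at most $b_\ell^2+1$. It costs $O(mp^{-\ell}\kappa_\ell)$.

Since $O(8^\ell)$ cores take part in step $\ell$, and $p>16$, the total so far is
\[
O\Big(m\sum_{\ell\ge1}\big(2^{-\ell}+(8/p)^\ell\big)\kappa_\ell\Big)+o(N)=O\big(m+m\log(N/m)\big)+o(N)=O(N).
\]

Next convolve the $O(8^J)$ tables $F_{K,J}$ one after another, truncating at $m$. Every factor and every partial product lives on one class modulo $p^J$. So this costs $O(8^Jmp^{-J}\lambda)=o(N)$. Call the result $F$. The convolution $G$ of the $d$ reservoir tables costs $O(T\lambda)$, and
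\[
Z_u=\sum_yF(y)G(m-y).
\]

To sample, go through these convolutions backwards. At each one, split the current total with probability proportional to the corresponding summand. Choosing $y$ and the reservoir sums costs $O(m)$. Choosing the totals $Y_{K,J}$ costs $O(8^Jmp^{-J})$. Choosing the sums of the buffers, and then their entries, costs $\lambda^{O(1)}$. This determines the sum of every core. Finally, Lemma \ref{lemHalf} fills the blocks and reservoirs in total time $O(N+m)$.
\end{proof}

\subsection{Removing the bias}

We cannot afford to compute $\phi(\cO)$, but we can toss a coin with this probability in time $O(N)$. We use the following case of \cite[Theorem 1]{Hu}. Given independent coins with unknown success probability $q\le1/4$, one can produce a coin with success probability exactly $2q$. The expected numbers of tosses and of other operations are bounded by an absolute constant.

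Apply this with $q=1-\phi(\cO)$, as Lemma \ref{lemCaps} allows. Draw $k\ge0$ with probability $2^{-k-1}$, and declare success if $k$ independent $2q$-coins all succeed. The probability of success is
\begin{equation}\label{eqFactory}
\sum_{k\ge0}2^{-k-1}(2q)^k=\frac1{2\phi(\cO)},
\end{equation}
and the expected time is $O(N)$.

\begin{algorithm}[H]
\caption{One call of the generator, with $Z_{\bo 0}$ (the value of $Z_u$ at $u=\bo 0$) precomputed}\label{algSum}
\begin{algorithmic}[1]
\STATE Draw $u$ uniformly in $\cU$ and compute $Z_u$. Continue with probability $Z_u/(20Z_{\bo 0})$; otherwise fail.
\STATE Draw $x$ from $\tilde\pi$ conditioned on $\cG\cap\{\sigma=u\}$. Let $\cO$ be its orbit.
\STATE Continue with probability $1/(2\rho(\cO))$; otherwise fail.
\STATE Continue with probability $1/(2\phi(\cO))$, using \eqref{eqFactory}; otherwise fail.
\STATE Shuffle the entries of $x$ uniformly within each $V_i$, and return the result.
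\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{teoSum}]
Put $A=80|\cU|Z_{\bo 0}$. By Lemma \ref{lemFlat}, we have $Z\le A\le320Z$ and $Z_u\le20Z_{\bo 0}$ for all $u$. Steps 1 and 2 of Algorithm \ref{algSum} produce the orbit $\cO$ with probability
\[
\sum_u\frac{\tilde\pi(\cO\cap\cG\cap\{\sigma=u\})}{20|\cU|Z_{\bo 0}}=\frac{4\rho(\cO)\phi(\cO)\pi(\cO)}{A}.
\]
After Steps 3 and 4 this becomes $\pi(\cO)/A$. Since $\pi$ is constant on orbits, Step 5 returns each $x$ with probability $\pi(x)/A$. Every step has expected cost $O(N)$, by Lemma \ref{lemCost} and \eqref{eqFactory}.
\end{proof}

\section{Simulation of CMBGW forests}\label{secSim}

\subsection{Independent components}

\begin{proof}[Proof of Theorem \ref{teoH1}]
Under \textbf{H1}, we have $\bm\mu(\bo x)=\prod_j\pi_j$, where $\pi_j=\prod_v\mu_{i(v),j}(x_{v,j})$. Both $\pi_j$ and $k_{i,j}$ depend only on the $j$th column $(x_{v,j})_v$ of $\bo x$. The only constraint on that column is that its sum is $n_j-r_j$. The weight \eqref{eqTarget} equals
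\[
\sum_\e\prod_jk_{\e_j,j}\,\pi_j .
\]

For every $i\ne j$, Theorem \ref{teoSum} gives a linear generator for $k_{i,j}\pi_j$. For $i=0$, take $g=1$ and multiply $A$ by $r_j$. For $i\ge1$, take $g(k)=k$ and $v_0\in V_i$. Exchange the returned entry at $v_0$ with the entry at a uniform index of $V_i$, and multiply $A$ by $n_i$. Denote the resulting constants by $A_{i,j}$.

Choose $\e$ with probability proportional to $\prod_jA_{\e_j,j}$, and call the $d$ corresponding generators independently. If any of them fails, start again with a new $\e$. One round returns $\bo x$ with probability
\[
\frac{\bm\mu(\bo x)D(\bo x)}{\sum_\e\prod_jA_{\e_j,j}},
\]
and succeeds with probability at least $320^{-d}$. We conclude with Lemma \ref{lemCode}.
\end{proof}

\subsection{Finite variance}

\begin{proof}[Proof of Theorem \ref{teoVar}]
Bounded values of $N$ are covered by Proposition \ref{propGen}. Let $\p$ be the law of independent vectors $\bo x_v$ with distributions $\mu_{i(v)}$, and let $\bo S=\sum_v\bo x_v$. Let $\bo h_1,\dots,\bo h_f$ be a basis of the lattice $\Lambda$ generated by the sets $\supp\mu_i-\supp\mu_i$. By admissibility, $\bo n-\bo r-\bo S\in\Lambda$ almost surely.

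Each $\bo h_l$ is a finite sum of differences of this kind. So there is a finite list of types with two assignments of offspring vectors, called states $0$ and $1$, which have positive probability and whose sums differ by $\bo h_l$. For each $l$, reserve $\lfloor\eta N\rfloor$ lists of vertices with these types, called \emph{$l$-switches}. For a small constant $\eta>0$, all the switches can be taken disjoint.

A switch is \emph{active} if it is in state $0$ or $1$. Let $\mathcal H$ record which switches are active, together with all the vectors outside the active switches. The numbers $K_l$ of active $l$-switches are independent binomial variables with means of order $N$. Given $\mathcal H$, the active switches are independent, and an active $l$-switch is in state $1$ with a fixed probability $p_l\in(0,1)$. There is a unique $\bo y\in\z^f$, determined by $\mathcal H$, such that $\bo S=\bo n-\bo r$ exactly when $y_l$ of the $l$-switches are in state $1$ for every $l$.

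Let $\beta_l(k,\cdot)$ be the mass function of the binomial law with parameters $k$ and $p_l$. Let $\beta_l^*(k)=O((k+1)^{-1/2})$ be its maximum, so that $\E\beta^*_l(K_l)=O(N^{-1/2})$. Define $\overline D$ like $D$, but with $k_{i,j}$ replaced by $N\bo 1\{m_{i,j}>0\}$ for $i\ge1$. Then $D\le\overline D$ on bridges of positive weight, and $\overline D>0$ by admissibility. One round of the algorithm is the following.
\begin{enumerate}
\item Draw each $K_l$ from its law biased by $\beta_l^*$. Then draw $\mathcal H$ given these numbers.
\item Continue with probability $\prod_l\beta_l(K_l,y_l)/\beta^*_l(K_l)$. Put a uniform set of $y_l$ active $l$-switches in state $1$ and the others in state $0$.
\item Accept with probability $D(\bo x)/\overline D$.
\end{enumerate}
A round takes expected time $O(N)$, because the biased laws can be tabulated and each inactive switch can be drawn by rejection. It returns a bridge $\bo x$ with probability
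\[
\frac{\bm\mu(\bo x)D(\bo x)}{\overline D\,\prod_l\E\beta_l^*(K_l)} .
\]
It remains to show that $\E[D/\overline D;\,\bo S=\bo n-\bo r]\ge cN^{-f/2}$ for some $c>0$.

We have $\E[\bo S\mid\mathcal H]-(\bo n-\bo r)=\sum_l(K_lp_l-y_l)\bo h_l$. By Jensen's inequality, finite variance and \eqref{eqWindow}, this vector has second moment $O(N)$. So there are constants $c_1,C_1>0$ such that, with probability at least $1/2$, we have $|K_lp_l-y_l|\le C_1\sqrt N$ and $K_l\ge c_1N$ for all $l$. The local de Moivre--Laplace theorem then gives
\[
\p(\bo S=\bo n-\bo r)=\E\prod_l\beta_l(K_l,y_l)\ge c_2N^{-f/2}.
\]
By Hoeffding's inequality, outside an event of exponentially small probability we have $k_{i,j}\ge c_3N$ whenever $m_{i,j}>0$, where $0<c_3\le1$. In that case $D\ge c_3^d\,\overline D$, and the required bound follows.
\end{proof}

\subsection{Arbitrary distributions and sizes}

\begin{proof}[Proof of Proposition \ref{propGen}]
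In \eqref{eqTarget}, expand each factor $k_{\e_j,j}$ with $\e_j\neq0$ as a sum over a marked vertex $v_j\in V_{\e_j}$. Group the terms according to $\e$ and to the coincidences among the marked vertices. There are boundedly many groups. The terms of a group differ only by a relabeling, which does not affect the final forest. Each term is a product weight in which at most $d$ vertices have a modified law.

The total mass of a term is computed by repeated halving of the sets of unmarked vertices. This takes $O(\log N)$ truncated convolutions of arrays with $O(N^d)$ entries, hence $O(N^d\log^2N)$ operations. Choose a group according to its total mass, and split the sum $\bo n-\bo r$ recursively. Splitting a sum $\bo y$ costs $O(\prod_j(y_j+1))$, so each of the $O(\log N)$ levels costs $O(N^d)$.

Under \textbf{H1}, use this procedure in dimension one in place of Theorem \ref{teoSum}, in the proof of Theorem \ref{teoH1}.
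\end{proof}

\section{Lower bounds on the expected complexity}\label{secLow}

The idea is to hide a pair of atoms which the conditioned tree almost always uses, and which an algorithm can locate only by search.

\begin{proof}[Proof of Theorem \ref{teoLow}]
\emph{The distribution.} All the $\mu_i$ will be equal to one law $\mu$. Start with $\mu^{(1)}(\bo 0)=1/2$ and $\mu^{(1)}(\bo e_j)=1/(2d)$ for $j\in[d]$. Suppose that $\mu^{(t)}$ has finite support and mean $(1-\delta_t)\bo 1/d$, where $\delta_t>0$ is deterministic; thus $\delta_1=1/2$. Choose a large multiple $N_t$ of $d$, and put
\[
H_t=\lfloor\delta_tN_t/d\rfloor,\qquad\eps_t=e^{-\sqrt{N_t}},\qquad Q_t=[H_t/4,H_t/3]^d\cap\z^d .
\]
Let $\bo h_t$ be uniform in $Q_t$, independently of the earlier choices, and let $\bo h_t'=H_t\bo 1-\bo h_t$. Obtain $\mu^{(t+1)}$ by moving mass $\eps_t$ from $\bo 0$ to each of $\bo h_t$ and $\bo h_t'$. In case (b), also move mass $\delta_t/(2dN_t^2)$ from $\bo 0$ to $N_t^2\bo 1$. Then
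\[
\delta_{t+1}=\delta_t-d\eps_tH_t\ \text{ in case (a)},\qquad\delta_{t+1}=\delta_t/2-d\eps_tH_t\ \text{ in case (b)}.
\]

The numbers $N_t$ are deterministic and grow as fast as we need. This is possible because $(\bo h_s)_{s<t}$ takes finitely many values. In particular we require $H_t>4N_{t-1}^2$ and $\delta_t\ge1/\log N_t$. Let $\mu=\lim_t\mu^{(t)}$. It is irreducible. In case (a), $\delta_t\ge1/4$ for all $t$, and $\mu$ is subcritical with all moments finite. In case (b), $\delta_t\to0$, so every entry of $\mathbb M$ equals $1/d$. Since $|Q_t|$ is of order $H_t^d$, it suffices in both cases to exclude expected time $o(|Q_t|)$ along $N=N_t$.

\emph{The tree uses the hidden atoms.} List the offspring vectors of the tree in depth-first order, and apply the classical cycle lemma to their coordinate sums. This shows that their multiset is distributed as that of $N$ independent $\mu$-vectors conditioned to have sum $\bo n-\bo e_1$.

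Let $N=N_t$. Apart from $\bo h_t$ and $\bo h_t'$, atoms outside $\supp\mu^{(t)}$ are too large to occur. On $\supp\mu^{(t)}$ we have $(1-O(N^{-2}))\mu^{(t)}\le\mu\le\mu^{(t)}$. Below, $c_t>0$ does not depend on $N_t$.

By Hoeffding's inequality, the sequences with sum $\bo n-\bo e_1$ that avoid $\bo h_t$ and $\bo h_t'$ have total probability at most $e^{-c_tN}$. On the other hand, $\bo n-\bo e_1-H_t\bo 1$ is within $O(1)$ of $N-2$ times the mean of $\mu^{(t)}$. The support of $\mu^{(t)}$ is finite and contains $\bo 0,\bo e_1,\dots,\bo e_d$. By the lattice local limit theorem, the sequences with sum $\bo n-\bo e_1$ that start with $\bo h_t,\bo h_t'$ have total probability at least $c_te^{-2\sqrt N}N^{-d/2}$. So, if $N_t$ is large enough, the conditioned tree has $\bo h_t$ or $\bo h'_t$ as an offspring vector with probability at least $3/4$.

\emph{Finding them is slow.} Fix a program and run it on the input of size $N_t$. Say that it \emph{finds} the pair if it evaluates $\mu$ at $\bo h_t$ or $\bo h_t'$, draws one of them, or outputs a tree having one of them as an offspring vector.

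Fix $(\bo h_s)_{s\ne t}$. Compare the run with one in which the mass $2\eps_t$ is placed at a dummy point outside $\z_+^d$. The second run does not depend on $\bo h_t$, and the two can be coupled to agree until the pair is found. In $\tau$ steps, the second run evaluates or outputs at most $\tau+N_t$ vectors. Averaging over $\bo h_t$, the pair is therefore found within $\tau$ steps with probability at most
\[
2(\tau+N_t)/|Q_t|+2\eps_t\tau .
\]
For $\tau=\theta|Q_t|$ with $\theta>0$ fixed, this is $2\theta+o(1)$, because $d\ge2$.

Let $E_t(\theta)$ be the event that, conditionally on $\mu$, the pair is found within $\theta|Q_t|$ steps with probability at least $1/2$. Markov's inequality gives $\p(E_t(\theta))\le4\theta+o(1)$. By Fatou's lemma, $\p(\liminf_tE_t(\theta))\le4\theta$.

If the program is exact for $\mu$ and has expected time $o(|Q_t|)$, then $\liminf_tE_t(\theta)$ occurs for every $\theta>0$. This has probability zero. There are countably many programs, so almost every $\mu$ has the required property.
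\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lemHalf}]
Halve the $t$ indices recursively, as evenly as possible, obtaining a binary tree of depth $H=\lceil\log_2t\rceil$. At depth $H-h$ there are $O(t2^{-h})$ nodes, and they have at most two distinct sizes. Compute the powers of $w$ for all these sizes, truncated at $T$.

Consider a size at depth $H-h$, $h\geq1$, which splits as $t'+t''$. For each residue class modulo $h^2$, also compute the convolution of $w^{*t''}$ with the restriction of $w^{*t'}$ to that class. In total these are $O(\lambda^3)$ convolutions, each of cost $O((T+1)\lambda)$.

To split a sum $y'$ at such a node, first choose the residue of the left sum modulo $h^2$, using these tables. Then choose the left sum within its class. This costs $O(h^2+y'/h^2)$. The sums at a given depth add up to at most $y$, so the total cost is
\[
O\Big(\sum_{h\ge1}\big(t2^{-h}h^2+y/h^2\big)\Big)=O(t+y).\qedhere
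\]
\end{proof}

Lemma \ref{lemRich} is related to the law of large numbers for balls-in-boxes models in \cite{Ja}. We need several laws and an exponential bound, so we give a proof.

\begin{proof}[Proof of Lemma \ref{lemRich}]
We use the normalization of Subsection \ref{subRed}. Take $M=4a$ and $\gamma\le\min\{\eps/4,1/(4ad),1\}$. A constant $0<\eta\le\eps/4$ is chosen in the first case.

\emph{Case 1: $\sqrt N\le m\le\eta N$.} The constants $c,C$ below do not depend on $\eta$. Put $\pi_0=\prod_i\nu_i(0)^{n_i}$. Since the supports have greatest common divisor $1$, we can write $m-k_0$ as $ta$ plus a bounded number of points from a fixed finite subset of the supports, with $t=m/a-O(1)$. Put $k_0$ at $v_0$, put those points at fixed indices, and choose $t$ further indices of $V_1$ to carry the value $a$. This gives
\[
Z\ge\pi_0N^{-C}(cN/m)^{m/a}.
\]

Each $V_i$ contains at least $n_i-m\ge\gamma N$ zeros. So a sequence that is not rich has at most $d\gamma m+m/M\le m/(2a)$ non-zero entries outside $v_0$. Such sequences have total weight at most
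\[
CN\pi_0\sum_{k\le m/(2a)}\binom NkC^k\le CN\pi_0(C'N/m)^{m/(2a)}.
\]
The ratio of this bound to $Z$ is at most $N^{O(1)}(C''m/N)^{m/(2a)}$. It is at most $e^{-m}$ if $\eta$ is small and $N$ is large.

\emph{Case 2: $m\ge\eta N$.} Consider the sequences with fewer than $\gamma N$ zeros in $V_1$, or fewer than $\gamma N$ entries equal to $a$ in $V_1$. We claim that, for some $\gamma>0$ and all large $N$, they have weight at most $e^{-\gamma N}Z$. This suffices, because $m\le N$.

Otherwise the claim fails along a sequence of instances with $N\to\infty$ and $\gamma\to0$. We may assume that $n_i/N\to\alpha_i>0$ and $m/N\to\beta$, where $0<\beta<\sum_i\alpha_i\sup\supp\nu_i$. The function
\[
\Phi(\theta)=\sum_i\alpha_i\log\sum_k\nu_i(k)e^{\theta k}-\beta\theta
\]
is lower semicontinuous and finite at $0$, and it tends to $+\infty$ as $|\theta|\to\infty$. So it attains its minimum. Tilting all the laws exponentially by a minimizer multiplies $\pi$ by a constant. We may therefore assume that $\min\Phi=\Phi(0)=0$.

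Let $\Phi_h$ be defined like $\Phi$, with the sums restricted to $k\le h$. For large $h$, it is continuous and tends to $+\infty$ at $\pm\infty$. Moreover $\Phi_h\uparrow\Phi$. For $\delta>0$, the compact sets $\{\Phi_h\le-\delta\}$ thus decrease to the empty set. Hence $\min\Phi_h\to0$.

Fix a large $h$, and let $\nu_i^h$ be the truncated laws, tilted by the minimizer of $\Phi_h$ and normalized. Their means, weighted by the $\alpha_i$, add up to $\beta$. The truncated supports contain $0$ and have greatest common divisor $1$. By B\'ezout's identity, there are integers $N_{i,k}=n_i\nu_i^h(k)+o(N)\ge0$, indexed by these supports, with
\[
\sum_kN_{i,k}=n_i\quad\text{for all }i,\qquad\sum_{i,k}kN_{i,k}=m-k_0 .
\]
By Stirling's formula, the sequences with these counts and with $x_{v_0}=k_0$ have total weight $\exp(N\min\Phi_h+o(N))$. Letting $h\to\infty$ gives $Z\ge e^{-o(N)}$.

On the other hand, $\nu_1(0)>0$, $\nu_1(a)>0$, and $g(x_{v_0})=O(N)$ on $\Omega$. By Hoeffding's inequality, the sequences in the claim have weight $O(Ne^{-cN})$ for a fixed $c>0$, once $\gamma$ is small. This is a contradiction.
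\end{proof}

\end{document}
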